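\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\bV}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\tO}{\widetilde O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ind}{Ind}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\allowdisplaybreaks

\begin{document}

\title[Paramodular forms of arbitrary level with involutions]{Dimensions of paramodular forms and compact twist modular forms of arbitrary level with involutions}
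\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Paramodular forms, algebraic modular forms, Atkin--Lehner involutions}
\subjclass{11F46, 11F55, 11F72, 11E41}

\begin{abstract}
For every level $N$ and every weight $\det^k\operatorname{Sym}(j)$ with $k\geq3$, we obtain a closed formula for the trace of each Atkin--Lehner involution on paramodular cusp forms of degree two. This determines the dimension for any prescribed system of signs. We solve the same problem on the compact twist, for every genus of positive definite even quinary lattices with cyclic discriminant group. Both results extend theorems of Ibukiyama for prime level. We also study the bias of the Fricke sign and compare the formulas with published tables.
\end{abstract}
\maketitle

\section{Introduction}

Let $S_{k,j}(K(N))$ be the space of paramodular cusp forms of degree two, level $N$ and weight $\det^k\operatorname{Sym}(j)$. Each exact divisor $M$ of $N$ gives an Atkin--Lehner involution $W_M$ of this space. The involutions split it into $2^{\omega(N)}$ eigenspaces, where $\omega(N)$ is the number of primes dividing $N$, and on newforms they record the local root numbers. In degree one, the dimensions of the corresponding eigenspaces are known for all levels by Yamauchi \cite{Y} and Skoruppa--Zagier \cite{SZ}.

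In degree two, Ibukiyama \cite[Theorems 2.1 and 2.2]{I} found these dimensions for prime $N$ and $k\ge3$. He first treated algebraic modular forms on the compact twist, by means of Asai's class number formula \cite{Asai}. He then applied the correspondence of Dummigan--Pacetti--Rama--Tornar\'ia \cite{DPRT}. For square-free $N$, the total dimension, without signs, is due to Ibukiyama--Kitayama \cite{IK}. For scalar valued forms of level at most $4$, see \cite{IPY}. Assaf--Ladd--Rama--Tornar\'ia--Voight \cite{ALRTV} computed the eigenspaces by machine in three small weights, for many $N\le1000$ having a prime factor of exponent one.

Here we remove the restriction on the level from both theorems of \cite{I}. Two obstacles have to be overcome. First, the correspondence of \cite{DPRT} requires a prime dividing $N$ exactly once, and for square $N$ there is no suitable definite lattice at all. We therefore work on the paramodular threefold itself. Secondly, we need the local contribution of every element of finite order at levels $2^n$, $3^n$ and $5^n$, for all $n$. To get it, we view the quinary lattice as the orthogonal complement of a vector in a unimodular lattice of rank six. An Atkin--Lehner coset is then described by a sign on that vector, and the calculation reduces to a short enumeration, which serves for the split group and the compact twist at once.

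The gluing of lattices that we use is that of Kneser and Nikulin \cite{Kn,Ni}. The passage from rational to local conjugacy classes is an elementary case of Kottwitz's stabilization \cite{Ko2}. The combination of orbital integrals of torsion elements with Arthur's classification was carried out in level one by Ta\"ibi \cite{T}, and the cohomological identity of section \ref{spectral} is known in level one (see Petersen \cite{P}). Like its prime level case, our theorem on paramodular forms relies on Arthur's classification for $SO(5)$ \cite{Ar}. The theorem on the compact twist does not. We obtain nothing for $k=2$.

Section \ref{main} contains the main theorems. In section \ref{spectral} we reduce Theorem \ref{para} to the value of a Lefschetz number. In section \ref{global} we express this number and the trace of Theorem \ref{compact} through local factors, and evaluate these at good primes. Section \ref{bad} treats the primes $2$, $3$ and $5$. Section \ref{bias} concerns the bias of signs, and section \ref{examples} gives examples.

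\section{Main Theorems}\label{main}

Throughout, $k\ge3$ and $j\ge0$ is even; for odd $j$ there are no forms. We put $a=2k+j-2$ and $b=j+2$. We write $N=MN'$ with $(M,N')=1$, and put $\epsilon_p=-1$ if $p\mid M$ and $\epsilon_p=1$ otherwise.

A lattice $L$ carries an integral quadratic form $q$, with bilinear form $(x,y)=q(x+y)-q(x)-q(y)$. Its Gram determinant is $\det L$, its discriminant group is $D(L)=L^\vee/L$, and $\tO(L)$ is the group of isometries acting trivially on $D(L)$. In rank $2m$ we put $\disc L=(-1)^m\det L$. We write $\la a_1,\dots,a_r\ra$ for the form $\sum a_ix_i^2$, and $L(u)$ for $L$ with the form $uq$. A unimodular $\Z_p$-lattice of even rank has sign $+$ if it is a sum of hyperbolic planes, and sign $-$ otherwise. The binary ones are denoted by $U^\pm$.

Let $\eta$ be a completely multiplicative function with values $\pm1$ such that $\eta(p)=1$ for $p\nmid N$. We consider a quinary lattice $L$ of determinant $2N$ such that
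\begin{equation}\label{Lp}
L_p\cong U^+\oplus U^{\eta(p)}\oplus\la\nu\ra,\qquad \nu=N\disc U^{\eta(p)},
\end{equation}
for every $p$. In the \emph{split case}, $\eta=1$ and $L$ has signature $(3,2)$. In the \emph{definite case}, $\eta(N)=-1$ and $L$ is positive definite. The condition $\eta(N)=-1$ is the product formula for Hasse invariants. So the definite case covers exactly the genera of positive definite even quinary lattices with cyclic discriminant group (cf.\ \cite[\S5]{DPRT}).

Put $V=L\otimes\Q$, $G=SO(V)$, $K_p=G(\Q_p)\cap\tO(L_p)$ and $K=\prod_pK_p$. Let $W_M\in\prod_pSO(L_p)$ act by $\epsilon_p$ on $D(L_p)$ for every $p$. In the split case $G\cong PGSp_4$, and $K$ and $W_M$ give $K(N)$ and its usual Atkin--Lehner involution \cite[\S1]{GH}. Let $\bV$ be the representation of $G$ of highest weight $(k+j/2-3,j/2)$. In the definite case, $W_M$ acts by right translation on the space of algebraic modular forms
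\[
\fM_{k,j}(L)=\{f:G(\A_f)/K\to\bV;\ f(\gamma x)=\gamma f(x)\text{ for }\gamma\in G(\Q)\}.
\]
For $N=p$ this is the space $\fM_{k+j-3,k-3}(U_{npg}(p))$ of \cite{I}.

An element of finite order of $G(\Q)$ has eigenvalues $1,e^{\pm i\theta},e^{\pm i\theta'}$ and belongs to one of $19$ types. The type $(d,d')$, where $d\le d'$ lie in $\{1,2,3,4,6\}$, has angles $2\pi/d$ and $2\pi/d'$. The type $(d)$, where $d=5,8,10,12$, has characteristic polynomial $(x-1)\Phi_d(x)$, with $\Phi_d$ the cyclotomic polynomial. Define polynomials $P_w$ by $P_w(2\cos\phi)=\sin((w-1)\phi)/\sin\phi$. By Weyl's formula, the character $\Theta_c$ of $\bV$ on the type $c$ is the value of the polynomial
\[
\frac{P_a(z)P_b(z')-P_b(z)P_a(z')}{z^2-z'^2}\quad\text{at}\quad z=2\cos\frac\theta2,\quad z'=2\cos\frac{\theta'}2 .
\]

Next we introduce the arithmetic functions. Let $\chi_D$ be the primitive character attached to $\Q(\sqrt D)$, trivial if $D$ is a square. For $\Delta=f^2\Delta_0$, with $\Delta_0$ a fundamental discriminant or $1$, put
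\[
h(\Delta)=\begin{cases}
L(0,\chi_\Delta)\,f\prod_{p\mid f}(1-\chi_\Delta(p)p^{-1})&\text{if }\Delta<0,\\
B_{2,\chi_\Delta}\,f^3\prod_{p\mid f}(1-\chi_\Delta(p)p^{-2})&\text{if }\Delta>0,
\end{cases}
\]
where $B_{2,\chi}$ is the generalized Bernoulli number. Put $h(\Delta)=0$ for $\Delta\equiv2,3\bmod4$. Thus $h(1)=1/6$, $h(-3)=1/3$, $h(-4)=1/2$, and $h(\Delta)$ is the usual class number for $\Delta<-4$. Define multiplicative functions of a positive integer $x$, zero for non-integral $x$, by the following values for $n\ge1$, where $\xi=\eta(p)\chi_D(p)$ and $0^0=1$:
\[
\psi_i(p^n,D)=(\xi p^i)^n+(\xi p^i)^{n-1},\qquad
\psi^*(p^n,D)=\begin{cases}p^n-p^{n-2}&\text{if }\xi=0,\ n\ge2,\\ p^n+\xi p^{n-1}&\text{otherwise.}\end{cases}
\]
Write $N'=2^nN_0$ with $N_0$ odd, and put
\[
\cH_i(\Delta,D,\alpha)=\begin{cases}h(4\Delta)\,\psi_i(N',D)&\text{if }D\not\equiv1\bmod4,\\
h(\Delta)\,\psi_i(N_0,D)\,\alpha&\text{if }D\equiv1\bmod4.\end{cases}
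\]
The last argument is one of the numbers $\alpha,\beta,\lambda$ in the next table. The four entries in each box are for $n=0$, $n=1$, $n=2$ and $n\ge3$.
\[
\begin{array}{c|l|l|l|l}
\eta(2),\chi_D(2)&\alpha&\beta&\lambda&\lambda'\\\hline
+,+&7,11,20,32&4,2,2,8&8,24,56,15\cdot2^n&8,24,56,15\cdot2^n\\
+,-&11,15,20,0&2,0,2,0&10,2,32,5(-2)^n&16,40,80,17\cdot2^n\\
-,+&7,3,12,0&4,6,6,0&8,-8,24,5(-2)^n&8,8,24,5\cdot2^n\\
-,-&11,7,12,32&2,4,6,8&10,18,48,15\cdot2^n&16,24,48,15\cdot2^n
\end{array}
\]
Put $\cH'=\cH_0(-M/3,M,\beta)$ if $3\,\|\,M$ and $\cH'=0$ otherwise. Put $\delta=1$ if $2\,\|\,M$ and $\delta=0$ otherwise. Finally put
\[
s_1=\chi_{-3}(N'),\qquad s_2=\eta(3)\chi_{-3}(N/3)\ \ (\text{if }3\mid N),\qquad s_3=\eta(2)\chi_{-1}(N').
\]

We attach two numbers $m_c$, $m'_c$ to each type. The second is needed only in the definite case. For the five types with eigenvalue $-1$, we put
\begin{align*}
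m_{2,2}&=-\tfrac1{96}\cH_0(M,M,\alpha),\\
m_{1,2}&=\tfrac1{48}\cH_1(-M,-M,\lambda)\times(4\text{ if }4\mid M,\text{ and }1\text{ otherwise}),\\
m_{2,3}&=-\tfrac1{12}\cH_0(-M,3M,\beta),\\
m_{2,4}&=-\tfrac18\bigl(h(-8M)+\delta h(-2M)+\delta h(-M/2)\bigr)\psi_0(N',2M),\\
m_{2,6}&=-\tfrac1{12}\bigl(\cH_0(-3M,M,\beta)+\cH'\bigr),\\[1ex]
m'_{2,2}&=0,\\
m'_{1,2}&=\begin{cases}\frac1{48}h(-M)\psi^*(N_0,-M)\lambda'&\text{if }M\equiv3\bmod4\quad(\text{with }D=-M),\\
\frac1{12}h(-4M)\psi^*(N',-M)&\text{otherwise,}\end{cases}\\
m'_{2,3}&=s_1m_{2,3}\text{ if }3\nmid N',\text{ and }-s_2m_{2,3}\text{ otherwise},\\
m'_{2,4}&=-\tfrac18s_3\bigl(h(-8M)+2\delta h(-M/2)\bigr)\psi_0(N',2M)\text{ if }2\mid M,\text{ and }0\text{ otherwise},\\
m'_{2,6}&=\tfrac1{12}\bigl(s_2\cH'-\eta(3)s_1\cH_0(-3M,M,\beta)\bigr)\text{ if }3\mid M,\text{ and }0\text{ otherwise}.
\end{align*}
For each remaining type, $m_c=m'_c=0$ except for the value of $M$ shown below.
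\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|l|l}
M&c&m_c&m'_c\\\hline
1&(1,1)&\psi_2(N,1)/2880&0\\
1&(1,3)&\psi_1(N,-3)/72&\psi^*(N,-3)/24\\
1&(3,3)&\bigl(\psi_0(N,1)+8\eta(3)\psi_0(N/3,1)\bigr)/72&0\\
1&(4,4)&\bigl(\psi_0(N,1)+3\eta(2)\psi_0(N/2,1)\bigr)/48&0\\
1&(6,6)&\psi_0(N,1)/72&0\\
1&(5)&-\psi_0(N,5)/5&0\\
1&(12)&-\psi_0(N,1)/12&0\\
2&(1,4)&\psi_1(N',-1)/48&\psi^*(N',-1)/24\\
2&(3,4)&-\psi_0(N',3)/12&s_3m_c\\
2&(8)&-\psi_0(N',1)/4&0\\
3&(1,6)&\psi_1(N',-3)/72&\psi^*(N',-3)/72\\
3&(3,6)&-2\psi_0(N',1)/9&s_2m_c/2\\
5&(10)&-\psi_0(N',5)/5&0\\
6&(4,6)&-\psi_0(N',3)/12&-s_3m_c
\end{array}
\]

\begin{thm}\label{compact}
In the definite case, for every $N$ and every exact divisor $M$ of $N$,
\[
\Tr(W_M\mid\fM_{k,j}(L))=\sum_c(m'_c-m_c)\Theta_c .
\]
\end{thm}

For paramodular forms we also need some quantities of degree one. Keep $M$ fixed. For $x\geq1$, let $x_M$ be the largest divisor of $x$ composed of primes dividing $M$, and put
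\[
t_w(x)=\Tr\bigl(W_{x_M}\mid S_w(\Gamma_0(x))\bigr)-\delta_{w2},
\]
where $\delta_{w2}$ is Kronecker's symbol. A closed formula for $t_w(x)$ is in \cite{Y,SZ}. Put $\vartheta(x)=2^{\omega(x)}$ if $(x,M)=1$, and $\vartheta(x)=0$ otherwise. Let $\Omega(x)$ count the prime factors of $x$ with multiplicity. With Euler's function $\varphi$, put $\varphi_+(r)=\varphi(r)$ if $r_M\le2$ and $\varphi_-(r)=\varphi(r)$ if $r/r_M\le2$; each is $0$ otherwise. Finally put
\[
\ell_w(r)=\sum_{\tau=-2}^2\mu_\tau P_w(\tau)n_\tau(r),\qquad \mu_{\pm2}=-\tfrac1{12},\quad\mu_{\pm1}=\tfrac13,\quad\mu_0=\tfrac12 .
\]
Here $n_\tau$ is multiplicative. For $i\ge1$, the value $n_\tau(p^i)$ is $p^{2i}-p^{2i-2}$ if $\epsilon_p\tau=2$. It is $3$, $2$, $1$ if $(\epsilon_p\tau,p^i)=(-2,2)$, $(-1,3)$, $(0,2)$ respectively, and $0$ otherwise.

\begin{thm}\label{para}
Let $N$ be any positive integer and $M$ any exact divisor of $N$. Take $\eta=1$ in the definition of $m_c$. For $k\ge3$ and even $j\ge0$,
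\begin{align*}
\Tr\bigl(W_M\mid S_{k,j}(K(N))\bigr)
={}&\sum_cm_c\Theta_c+\delta_{k3}\delta_{j0}-\frac12\sum_{xyz=N}(-1)^{\Omega(z)}\vartheta(z)\,t_a(x)t_b(y)\\
&-\frac14\sum_{r^2x=N}\Bigl\{\varphi_+(r)\bigl(t_a(x)-t_b(x)\bigr)+\vartheta(x)\bigl(\ell_{k-1}(r)-\ell_{k+j}(r)\bigr)\Bigr\}\\
&+\frac18\sum_{r^2r'^2x=N}\vartheta(x)\bigl(\varphi_+(r)\varphi_+(r')+(-1)^k\varphi_-(r)\varphi_-(r')\bigr).
\end{align*}
\end{thm}

Orthogonality of characters now gives the dimensions.

\begin{cor}
Let $S$ be $S_{k,j}(K(N))$ or $\fM_{k,j}(L)$, and choose a sign $\sigma_p$ for each $p\mid N$. The subspace of $S$ on which $W_{p^n}=\sigma_p$ for all $p^n\,\|\,N$ has dimension
\[
2^{-\omega(N)}\sum_{M\|N}\Bigl(\prod_{p\mid M}\sigma_p\Bigr)\Tr(W_M\mid S).
\]
For $S=\fM_{3,0}(L)$ and all $\sigma_p=1$, this is the class number of the genus of $L$.
\end{cor}

\section{Proof of Theorem \ref{para}}\label{spectral}

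In this section we are in the split case. Let $X_N$ be the paramodular threefold of level $N$. The following proposition is proved together with Theorem \ref{compact} in sections \ref{global} and \ref{bad}.

\begin{prop}\label{lef}
We have $\sum_i(-1)^i\Tr(W_M\mid H^i_c(X_N,\bV))=-4\sum_cm_c\Theta_c$.
\end{prop}

We let the level vary and keep the primes dividing $M$ fixed. For a virtual admissible representation $\Pi$ of $G(\A_f)$, consider the formal Dirichlet series
\[
Z(\Pi)=\sum_{x\ge1}\Tr(W_{x_M}\mid\Pi^{K(x)})x^{-s}.
\]
Put $Z_1=\zeta(s)\prod_p(1-\epsilon_pp^{-s})^{-1}$ and $Z_2=Z_1\zeta(2s)$. Then
\begin{equation}\label{theta}
Z_1/\zeta(2s)=\sum\vartheta(x)x^{-s},\qquad \zeta(2s)/Z_1=\sum(-1)^{\Omega(x)}\vartheta(x)x^{-s}.
\end{equation}
We also put $\mathsf t_w=\sum t_w(x)x^{-s}$, $F_\pm=\sum\varphi_\pm(r)r^{-2s}$ and
$\mathsf T=\sum\Tr(W_{x_M}\mid S_{k,j}(K(x)))x^{-s}$.

\subsection{Local traces}
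We recall the newform theory of Roberts--Schmidt \cite[\S7.5]{RS}. In a generic irreducible representation $\pi$ of $G(\Q_p)$, the paramodular vectors of least level $p^{n_0}$ form a line. Let $\varepsilon$ be the Atkin--Lehner eigenvalue on it. A basis at each higher level is obtained by applying the monomials in three commuting operators, which raise the exponent by $1$, $1$ and $2$. The Atkin--Lehner involutions interchange the first two and commute with the third. Hence the local series of $\pi$ is
\begin{equation}\label{generic}
Z_p(\pi)=\varepsilon^*p^{-n_0s}Z_{2,p},\qquad \varepsilon^*=\varepsilon\text{ if }p\mid M,\quad\varepsilon^*=1\text{ if }p\nmid M .
\end{equation}
The numbers $n_0$ and $\varepsilon$ are the conductor exponent and the root number of the parameter of $\pi$. We need this only for irreducible induced representations \cite{RS}, and for tempered parameters that are sums of two $SL_2$-parameters \cite[\S4]{JR}. For $PGL_2$ and $\Gamma_0(p^n)$, formula \eqref{generic} holds with $Z_1$ in place of $Z_2$.

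Formula \eqref{generic} remains true for a reducible representation induced from generic data. Indeed, an unramified twist of the data does not change the restriction to a compact subgroup, and a general twist is irreducible. The Levi subgroups, parameters, conductors and root numbers are as follows, with $N_\tau$ the conductor of $\tau$ and $\omega_\tau$ its central character.
\begin{equation}\label{levi}
\begin{array}{llll}
GL_1\times PGL_2&\chi\oplus\tau\oplus\chi^{-1}&N_\chi^2N_\tau&\chi(-1)\varepsilon(\tau)\\
GL_2&\tau\oplus\tau^\vee&N_\tau^2&\omega_\tau(-1)\\
GL_1\times GL_1&\chi\oplus\chi'\oplus\chi'^{-1}\oplus\chi^{-1}&N_\chi^2N_{\chi'}^2&\chi\chi'(-1)
\end{array}
\end{equation}
A character of $GL_2$ is the difference of a principal series and a twisted Steinberg representation. So linear identities deduced from \eqref{levi} hold for all inducing data.

\subsection{The $L^2$-cohomology}
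Let $E_{(2)}$ and $E_c$ be the alternating sums of the $L^2$-cohomology and of the compactly supported cohomology of $\bV$, as virtual representations of $G(\A_f)$. A representation $\pi$ in the discrete spectrum contributes to $E_{(2)}$ its finite part, multiplied by the Euler characteristic of $H^*(\mathfrak g,K_\infty^0;\pi_\infty\otimes\bV)$. It contributes $Z(\pi_f)$ to $\mathsf T$ exactly when $\pi_\infty$ is the holomorphic discrete series of weight $(k,j)$.

We use Arthur's classification \cite[Theorem 1.5.2]{Ar} in the form made explicit by Schmidt \cite{S1,S2}. The $\pi$ which have the infinitesimal character of $\bV$, and paramodular vectors at every prime, are the following. Each has multiplicity one.
\begin{itemize}
\item[(G)] General type. Here $\pi_f$ is generic, and it occurs with both the holomorphic and the generic discrete series.
\item[(Y)] Yoshida type. There is one for each pair of elliptic newforms of weights $a$ and $b$ and trivial character. It is generic at all places, including infinity.
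\item[(P)] Saito--Kurokawa type, for $j=0$. There is one for each elliptic newform $\tau$ of weight $a$ and trivial character. Each $\pi_p$ is the Langlands quotient of $\Ind(|\cdot|^{1/2}\otimes\tau_p)$. The component $\pi_\infty$ is holomorphic if $\tau$ has root number $-1$, and non-tempered otherwise.
\item[(F)] The trivial representation, for $(k,j)=(3,0)$.
\end{itemize}
Each of the two discrete series has cohomology of dimension two, in degree $3$. The non-tempered representation in (P) has cohomology of dimension one in degrees $2$ and $4$. The trivial representation has Euler characteristic $4$ (see \cite{P}).

In (P), the kernel of $\Ind(|\cdot|^{1/2}\otimes\tau_p)\to\pi_p$ is the generic representation with parameter $\tau_p\oplus\mathrm{St}$ \cite[\S5.5]{RS}. The Steinberg representation has conductor $p$ and root number $-1$. So \eqref{generic} gives
\[
Z_p(\pi_p)=\varepsilon^*(\tau_p)N_{\tau_p}^{-s}(1-\epsilon_pp^{-s})Z_{2,p}.
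\]
Let $\mathsf n_w$ be the Dirichlet series of traces on elliptic newforms of weight $w$, so that $\mathsf t_w=Z_1\mathsf n_w-\delta_{w2}\zeta(s)$. The finite parts in (Y) have total series $Z_2\mathsf n_a\mathsf n_b$, and those in (P) have total series $\zeta(s)\zeta(2s)\mathsf n_a$. For a holomorphic member of (P), we write its Euler characteristic as $2-4$ and count the $-4$ together with (G). We obtain
\begin{equation}\label{L2}
\begin{split}
Z(E_{(2)})&=-4\mathsf T-2Z_2\mathsf n_a\mathsf n_b+2\delta_{j0}\zeta(s)\zeta(2s)\mathsf n_a+4\delta_{k3}\delta_{j0}\zeta(s)\\
&=-4\mathsf T-2\,\mathsf t_a\mathsf t_b\,\zeta(2s)/Z_1+4\delta_{k3}\delta_{j0}\zeta(s).
\end{split}
\end{equation}

\subsection{The boundary}
The infinitesimal character of $\bV$ is $(x,y)=(\frac{a-1}2,\frac{b-1}2)$, and the half sum of positive roots is $\varrho=(\frac32,\frac12)$. By \cite{GHM,Na}, the $L^2$-cohomology is the cohomology of the middle weighted complex on the reductive Borel--Serre compactification. On the stratum of a parabolic subgroup $P$, the cohomology of this complex consists of certain constituents of $H^*(\mathfrak n_P,\bV)$. They are those of highest weight $w(x,y)-\varrho$ for which $w(x,y)$ is positive on the fundamental coweights central in the Levi subgroup. By Kostant's theorem, the list of $w(x,y)$ is
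\[
\begin{array}{l|cc}
\text{Levi subgroup}&\text{degree }0&\text{degree }1\\\hline
GL_1\times PGL_2&(x,y)&(y,x)\\
GL_2&(x,y)&(x,-y)\\
GL_1\times GL_1&(x,y)&(y,x),\ (x,-y).
\end{array}
\]
Now $E_{(2)}-E_c$ is the sum of the compactly supported Euler characteristics of the three strata. Each is induced from the Levi subgroup. We may ignore unramified twists.

Let $\mathcal B(x',y')$ be the representation given by the weight $(x',y')-\varrho$ on the minimal stratum. That stratum contributes $\mathcal B(x,y)-\mathcal B(y,x)-\mathcal B(x,-y)$. The group $K_\infty^0$ meets the split torus in $\{\pm(1,1)\}$, and $x-y=k-2$. So $\mathcal B(x,-y)$ is the sum of the $\Ind(\chi\otimes\chi')$ over Dirichlet characters with $\chi\chi'(-1)=(-1)^k$. Let $u=(\epsilon_p)_p\in\widehat\Z^\times$. Since $\sum_{\chi\bmod r}\chi(\pm u)=\varphi_\pm(r)$, the sum of $\chi(\pm u)N_\chi^{-2s}$ over primitive $\chi$ is $F_\pm/\zeta(2s)$. By \eqref{levi},
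\[
Z(\mathcal B(x,-y))=\tfrac12\bigl(F_+^2+(-1)^kF_-^2\bigr)Z_1/\zeta(2s).
\]

The group $K^0_\infty$ meets $GL_1\times PGL_2$ in $\{(\det g,g);\,g\in PO(2)\}$. On this stratum, therefore, each Dirichlet character $\chi$ is paired with one eigenspace of complex conjugation on the cohomology of the modular curves for $PGL_2$. The weight is $b$ in degree $0$ and $a$ in degree $1$. On the compactified curves, each eigenspace contains every cuspidal representation once, in $H^1$. In weight $2$ it also contains every character of $PGL_2(\Q)\backslash PGL_2(\A)$ once, in $H^0\oplus H^2$. Let $\mathcal S_w$ be obtained by inducing the cuspidal part minus the characters, and summing over $\chi$. Then $Z(\mathcal S_w)=F_+\mathsf t_w$ by \eqref{levi}. The cusps form the minimal stratum and must be removed. So this stratum contributes
\[
-\mathcal S_b-\mathcal B(x,y)+\mathcal S_a+\mathcal B(y,x).
\]

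The stratum of $GL_2$ consists of modular curves, with weight $k-1$ in degree $0$ and weight $k+j$ in degree $1$. For generic $\tau$ we have $\sum_r\dim\tau^{K_1(r)}r^{-2s}=\zeta(2s)^2N_\tau^{-2s}$, where $K_1(r)$ is the adelic form of $\Gamma_1(r)$. Hence \eqref{levi} gives
\[
Z(\Ind\tau)=\frac{Z_1}{\zeta(2s)}\sum_r\Tr(u\mid\tau^{K_1(r)})r^{-2s}.
\]
The Lefschetz number of $u$ on the open modular curve for $\Gamma_1(r)$ in weight $w$ is $\ell_w(r)$. This follows from Shapiro's lemma and Brown's formula \cite{Br} for $SL_2(\Z)$. Indeed, $\mu_\tau$ is the sum of the Euler characteristics of the centralizers of the torsion classes of trace $\tau$. Also, $n_\tau(r)$ counts the vectors of order $r$ in $(\Z/r)^2$ on which such an element acts as $u$.

Adding the three strata, we find
\[
Z(E_{(2)})-Z(E_c)=F_+(\mathsf t_a-\mathsf t_b)+\frac{Z_1}{\zeta(2s)}\Bigl(\sum_r\frac{\ell_{k-1}(r)-\ell_{k+j}(r)}{r^{2s}}-\frac{F_+^2+(-1)^kF_-^2}2\Bigr).
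\]
We take the coefficient of $N^{-s}$ and use \eqref{theta}, \eqref{L2} and Proposition \ref{lef}. This proves Theorem \ref{para}. \qed

The argument also gives the traces on newforms of general type. One subtracts the holomorphic members of (P) from $\mathsf T$ and divides by $Z_2$.

\section{Proof of Theorem \ref{compact} and Proposition \ref{lef}}\label{global}

Let $\fH$ be the space of oriented negative definite planes in $V\otimes\R$ in the split case, and a point in the definite case. By Brown's formula \cite{Br}, and Poincar\'e duality in the split case, the number to be computed is
\begin{equation}\label{brown}
\sum_{\gamma}\Tr(\gamma\mid\bV)\;\chi^{\mathrm{orb}}\bigl(G_\gamma(\Q)\backslash(\fH^\gamma\times\{xK;\ x^{-1}\gamma x\in KW_M\})\bigr).
\end{equation}
Here $\gamma$ runs over the conjugacy classes of finite order in $G(\Q)$, the group $G_\gamma$ is the centralizer, and $\chi^{\mathrm{orb}}$ is the orbifold Euler characteristic. Put $V_d=\ker\Phi_d(\gamma)$, so that $V_1$ and $V_2$ are the eigenspaces for $1$ and $-1$. The identity component $I$ of $G_\gamma$ is the product of $SO(V_1)$, $SO(V_2)$ and the unitary groups of the other $V_d$. Its index $\iota$ is $2$ if $V_2\ne0$, and $1$ otherwise.

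\begin{lemma}\label{types}
Suppose that $\gamma$ contributes to \eqref{brown}. For the types $(2,2)$, $(1,2)$, $(2,3)$, $(2,4)$, $(2,6)$, the discriminant of $V_2$ is $M$, $-M$, $-M$, $-2M$, $-3M$ respectively, modulo squares. For any other type, $M$ has the value shown in section \ref{main}.
\end{lemma}

\begin{proof}
Elements of $K_p$ extend to rotations of a unimodular lattice (see \S\ref{localsum}), so their spinor norms are units. For $p\mid M$, the coset $K_pW_M$ contains the negative of the reflection in a vector of unit norm. Its spinor norm is $N$ times a unit. The spinor norm of $\gamma$ is positive, because $\fH^\gamma\neq\emptyset$. So it equals $M$ modulo squares. It is also $\det V_2\cdot\det(1+\gamma\mid(V_1\oplus V_2)^\perp)$, and
\[
\Phi_d(-1)=1,2,1,3,2,5,1\quad\text{for }d=3,4,5,6,8,10,12.
\]
This gives the first assertion. Suppose $V_2=0$. For $p\mid M$, the element $\gamma$ acts by $-1$ on $D(L_p)\cong\Z_p/2N$. Evaluating its minimal polynomial at $-1$, we see that $M$ divides the product of the $\Phi_d(-1)$ over the distinct $d\ge3$ that occur. So $M$ is square-free, and the spinor norm determines it.
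\end{proof}

From now on, a local or global element of type $c$ is required to have these discriminants. Let $D_c=\disc V_1^\perp$. Modulo squares, it is the second argument of $\psi_i$ or $\cH_i$ in $m_c$. If $V_1$ is a line, then $V_1\cong\la ND_c\ra$.

\subsection{Measures}
For a $\Z_p$-lattice $Y$, let $\overline Y$ be the quotient of $Y/pY$ by the vectors of the radical on which $q$ vanishes. With $t=\dim\overline Y$, put $o(Y)=2|SO(\overline Y)|p^{-t(t-1)/2}$ if $t>0$, and $o(Y)=1$ if $t=0$. Here $SO$ is the connected group, also for $p=2$.

\begin{lemma}\label{witt}
Let $\Lambda$ be a unimodular $\Z_p$-lattice. Let $C=U\oplus C_1$, with $U$ unimodular and $(C_1,C_1)\subset p\Z_p$, and put $\rho=\rk C_1$. Call $C$ odd if $p=2$ and $q$ takes a unit value on $C_1$.

{\rm(i)} The primitive embeddings of $C$ in $\Lambda$ form at most one $O(\Lambda)$-orbit. They exist if and only if $\rk\Lambda>\rk U+2\rho$, or equality holds and either $C$ is odd or $\Lambda\cong U\oplus(U^+)^\rho$.

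{\rm(ii)} The complement $Y=C^\perp$ satisfies $|D(Y)|=|D(C)|$. If $C$ is odd, then $\dim\overline Y=\rk Y-\rho+1$. Otherwise $Y\cong U'\oplus C_1(-1)$, where $\Lambda\cong U\oplus U'\oplus(U^+)^\rho$.

{\rm(iii)} For every lattice $Y$ of rank $r$, we have $\vol\tO(Y)=|\det Y|_p^{(r-1)/2}o(Y)$. The measure is the one defined by the natural bilinear form on the Lie algebra $\wedge^2Y\otimes\Q_p$.
\end{lemma}

\begin{proof}
The uniqueness is Witt's theorem over a local ring \cite[\S4]{Kn}. Since $\Lambda$ is unimodular, the scheme of primitive isometric embeddings is smooth. So existence can be tested modulo $p$, where it is the stated condition on the Witt index. For (ii), note that $Y/pY$ and $C/pC$ have the same radical, and that $C_1$ has complement $C_1(-1)$ in $(U^+)^\rho$.

For (iii), write $Y=C^\perp$ in some unimodular $\Lambda$. Then $\tO(Y)$ is the pointwise stabilizer of $C$. The differential of the orbit map has kernel $\wedge^2Y$ in $\wedge^2\Lambda$, also modulo $p$. It is therefore surjective, by counting dimensions. So the stabilizer is a smooth group scheme. Its Lie algebra $\wedge^2Y$ has volume $|\det Y|_p^{(r-1)/2}$. Its group of points modulo $p$ is an extension, by a unipotent group of dimension $\binom r2-\binom t2$, of the corresponding stabilizer for $\overline Y$. The latter is $O(\overline Y)$, except when $p=2$ and $t$ is odd. In that case it is the stabilizer $SO(\overline Y)\times\Z/2$ of a non-singular vector in dimension $t+1$. This gives the factor $o(Y)$.
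\end{proof}

We rescale this measure so that $\tO(Y^0)$ has volume $2$. Here $Y^0$ is the sum of hyperbolic planes and $\la1\ra$ if $r$ is odd. If $r$ is even, it is the sum of hyperbolic planes and the norm form of the maximal quadratic order with the discriminant class of $Y$. Put $w(Y)=2/\vol\tO(Y)$. Let $e$ denote the Kottwitz sign \cite{Ko1}. Over $\Q_p$, it is $-1$ for the non-split $SO(3)$ and $SO(5)$ and the compact $U(2)$, and $1$ for the other factors of $I$.

The orders of the finite orthogonal groups give the following values.
\begin{itemize}
\item[(w1)] If $\dim\overline Y=\rk Y$, then $w(Y)=1$.
\item[(w2)] Let $Y=U\oplus\la p^nu\ra$, with $n\ge1$, $u$ a unit, and $U$ unimodular of rank $2m\geq0$ and sign $\xi$. Then $w(Y)=p^{mn}(1+\xi p^{-m})$ and $e=\xi^n$.
\item[(w3)] Let $Y$ have rank $2m$ and discriminant $\Delta=f^2\Delta_0$. If $\dim\overline Y=2m-1$, then $w(Y)=h_p(\Delta):=|f|_p^{1-2m}(1-\chi_\Delta(p)p^{-m})$. If $\overline Y$ has dimension $2m-2$ and sign $\xi$, then $w(Y)=(1+\xi p^{1-m})h_p(\Delta)$.
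\item[(w4)] If $\rk Y=3$, then $w(Y)=|\frac12\det Y|_p^{-1}(1-p^{-2})$ when $\dim\overline Y=1$, and twice this when $\overline Y=0$.
\end{itemize}
The zero space has sign $+$. In our applications, $h_p(\Delta)$ is the factor at $p$ in the definition of $h(\Delta)$.

On the unitary group of a line over $\Q(\zeta_d)$, we give the maximal compact subgroup volume $2$ if $\Q(\zeta_d)$ is ramified over its real subfield at $p$, and volume $1$ otherwise. For $d=3,4,6$ this agrees with the measure on $SO(2)$.

For $c=(d,d)$ with $d\ge3$, the space $V_d$ over $\Q_p$ is a quaternion algebra $Q$ with its norm, and we may take $\gamma$ to be right multiplication by $\zeta_d$. We use the sequence $1\to SL_1(Q)\to U(2)\to SO(2)\to1$. We give $SL_2(\Z_p)$ volume $1$, so that $SL_1(Q)$ has volume $1/(p-1)$ for a division algebra. A unimodular lattice with such an isometry is $M_2(\Z_p)$, and $\zeta_d$ is unique in it up to conjugacy. Its stabilizer consists of the maps $y\mapsto xyz^{-1}$ with $x\in GL_2(\Z_p)$ and $z\in\Z_p[\zeta_d]^\times$ of the same norm. It has volume $1$.

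Let $\cL_c$ be the product of the following numbers over the factors of $I$, where $\chi$ is the quadratic character of the factor.
\[
\begin{array}{ccccc}
SO(5)&SO(4)&SO(3)&SO(2)&U(2)\\\hline
\zeta(-1)\zeta(-3)&\zeta(-1)L(-1,\chi)&\zeta(-1)&L(0,\chi)&\zeta(-1)L(0,\chi)
\end{array}
\]
For $c=(5),(8),(10),(12)$, let $\cL_c=\frac25,\frac12,\frac25,\frac16$, the value at $0$ of the $L$-function of $\Q(\zeta_d)$ over its real subfield. Normalize the real measure so that the compact form of $I$ has volume $1$. The functional equations of these $L$-functions then give
\begin{equation}\label{tam}
\vol(I(\Q)\backslash I(\A))=\tfrac14\tau(I)|\cL_c|,
\end{equation}
where $\tau(I)$ is the Tamagawa number. This is the mass formula in the form of \cite[Theorem 9.9]{Gr}.

\subsection{From global to local classes}
Call $c$ \emph{mixed} if $c=(d,d')$ with $d<d'$. Then $\tau(I)=4$ for mixed types and $\tau(I)=2$ for the others. For a mixed type, let $V'=V_4$ if this is non-zero, and $V'=V_{d'}$ otherwise. At each place, put $\kappa=(q(x),\disc V')$, the Hilbert symbol, for an anisotropic $x\in V'$. With $\vol K_p=1$, define
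\[
S_p=\sum_{\gamma}e(I)\int_{I(\Q_p)\backslash G(\Q_p)}1_{K_pW_M}(x^{-1}\gamma x)\,dx,
\]
summed over the classes of type $c$ in $G(\Q_p)$. For mixed $c$, define $S'_p$ in the same way, with $e(I)$ replaced by $1$ if $d=1$, and by $\kappa_p$ if $d>1$.

\begin{prop}\label{product}
Theorem \ref{compact} and Proposition \ref{lef} hold with
\[
m_c=-\frac{\cL_c}{2\iota}\prod_pS_p,\qquad
m'_c=\begin{cases}0&\text{if $c$ is not mixed},\\
-\frac{\cL_c}{2\iota}\prod_pS'_p&\text{if $c$ is mixed and }d=1,\\
\phantom{-}\frac{\cL_c}{2\iota}\prod_pS'_p&\text{if $c$ is mixed and }d>1.\end{cases}
\]
\end{prop}

\begin{proof}
Let $n_\gamma$ be the number of $I(\R)$-orbits on $\fH^\gamma$, multiplied by the Euler characteristic of the compact dual of an orbit. Apply the Gauss--Bonnet theorem \cite{Ha} and \eqref{tam}. The orbifold Euler characteristic in \eqref{brown} becomes $n_\gamma\tau(I)\cL_c/4\iota$ times the product over $p$ of the terms of $S_p$ belonging to $\gamma$. The sign is correct, since the product formula for $e$ gives $(-1)^{\dim_{\mathbb C}\fH^\gamma}=\operatorname{sgn}(\cL_c)\prod_pe(I_p)$.

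Since $O(V)=\pm G$, conjugacy classes are isometry classes of pairs $(V,\gamma)$. By the Hasse principle for quadratic and hermitian spaces, a rational class is determined by its local classes. Conversely, take local classes of type $c$ at all places, integral almost everywhere.

If $c$ is not mixed, they come from a rational class. For $(1,1)$ and $(2,2)$ this is clear. In the other cases, the product formula for the hermitian space $V_1^\perp$ is equivalent to that for its underlying quadratic space \cite[\S2]{Mi}, and the latter space is rational. If $c$ is mixed, the plane $V'$ is rational if and only if $\prod\kappa=1$ over all places. When it is, the Hasse--Minkowski theorem splits off $V'$ and then $V_1$ from $V$, so the class is rational.

Now fix the classes at all finite places, and sum $n_\gamma\tau(I)$ over the rational classes that give them. In the definite case there is one real class, and $n_\gamma=1$. So the sum is $2$ if $c$ is not mixed, and $2(1+\prod_p\kappa_p)$ if it is. For $c=(1,d')$, comparison of the Clifford invariants of $V$ and $V_1\oplus V'$ gives
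\begin{equation}\label{ekappa}
e(I_p)=\eta(p)^{\ord_pN}(N,\disc V')_p\,\kappa_p .
\end{equation}
Hence $\prod_p\kappa_p=-\prod_pe(I_p)$ for these types. This proves the definite case.

In the split case, a type $(d,d)$ has one real class with $\fH^\gamma\ne\emptyset$, and $n_\gamma=4$. A type $(d)$ has two, each with $n_\gamma=2$. A mixed type has two, according as $V'$ is positive or negative definite. Each has $n_\gamma=2$, and exactly one satisfies $\prod\kappa=1$. So the sum is always $8$, as required.
\end{proof}

It remains to calculate $S_p$ and $S'_p$.

\subsection{The local sums}\label{localsum}
Fix $p$. We work over $\Z_p$, and write $n=\ord_pN$, $\epsilon=\epsilon_p$ and $\eta=\eta(p)$. By \eqref{Lp}, $L_p$ is the complement of a primitive vector $v$ with $q(v)=-\nu$ in
\[
\Lambda=U^+\oplus U^+\oplus U^\eta .
\]
The stabilizer of $v$ is $\tO(L_p)$. An element $\gamma$ lies in $K_pW_M$ if and only if $\tilde\gamma=\gamma\oplus\epsilon$ preserves $\Lambda$. The group $I$ has index $2\iota$ in the centralizer of $\gamma$ in $O(V)$. By Lemma \ref{witt}, we get
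\begin{equation}\label{S0}
S_p=\sum_{(\Lambda,\tilde\gamma,v)}\frac{2\iota\,e}{\vol\Aut(\Lambda,\tilde\gamma,v)},
\end{equation}
summed over isomorphism classes of such triples of type $c$.

Choose an eigenvalue $\sigma=\pm1$ of $\gamma$. Let $Y$ be the $\sigma$-eigenlattice in $v^\perp$, and put $C=Y^\perp\subset\Lambda$ and $g=\sigma\tilde\gamma$. An isometry of $C$ extends to $\Lambda$ by the identity on $Y$ exactly when it is trivial on $D(C)$. By Lemma \ref{witt}(i), the triple is determined by $(C,g,v)$, and its automorphism group is an extension of $\Aut(C,g,v)$ by $\tO(Y)$. Hence
\begin{equation}\label{S1}
S_p=\sum_{(C,g,v)}\frac{\iota\,e\,w(Y)}{\vol\Aut(C,g,v)},
\end{equation}
where $C$ embeds primitively in $\Lambda$ and $g$ is trivial on $D(C)$.

If $\sigma=\epsilon$, then $g$ fixes $v$. Putting $B=C\cap v^\perp$, we can write
\begin{equation}\label{S2}
S_p=\sum_{(B,g)}\frac{\iota}{\vol\Aut(B,g)}\sum_Ce\,w(Y).
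\end{equation}
Here $g$ is trivial on $D(B)$. The inner sum is over the lattices $C\supset B\oplus\Z_pv$ of finite index which contain $B$ and $v$ primitively and embed primitively in $\Lambda$. We call $\iota/\vol\Aut(B,g)$ the \emph{weight} of $B$, and we call $C$ \emph{glued} if $C\ne B\oplus\Z_pv$.

Call $p$ \emph{good} for $c$ if the distinct cyclotomic factors of the characteristic polynomial of $\tilde\gamma$ are pairwise coprime modulo $p$. Every $p>5$ is good.

\begin{lemma}\label{good}
Let $p$ be good. If $p\nmid M$ and $\dim V_1=2m+1$, then $S_p=\psi_m(p^n,D_c)$. If $p\mid M$, then $p$ is odd, $V_2\neq0$, and $S_p=h_p(4\Delta)$, with $\Delta$ the discriminant in Lemma \ref{types}. For mixed types, $S'_p=|S_p|$.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ is the orthogonal sum of its isotypic parts. They are unimodular and determined by $c$. Those for $d\ge3$ have automorphism groups of volume $1$. An eigenlattice not containing $v$ contributes $1$ by (w1). So $S_p=e\,w(Y)$, where $Y$ is the complement of $v$ in its eigenlattice.

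For $\epsilon=1$, that eigenlattice has rank $2m+2$ and sign $\xi=\eta\chi_{D_c}(p)$, and we apply (w1) or (w2). If $m=0$, $\xi=-1$ and $n\ge1$, there is no $v$, in agreement with $\psi_0=0$. For $\epsilon=-1$, the proof of Lemma \ref{types} shows that $V_2\ne0$, so $p$ is odd, and we apply (w3). Finally, for mixed types with $d>1$, the plane $V'$ contains a unimodular lattice, so $\kappa_p=1$.
\end{proof}

\section{The primes $2$, $3$ and $5$}\label{bad}

We now treat the pairs $(p,c)$ that are not good. The letters $u,u',\dots$ denote units.

\subsection{The case $p=3,5$ with $c\ne(3,3)$}
The lattice $\Lambda$ is the orthogonal sum of unimodular lattices $\Lambda^+$, $\Lambda^-$ and $\Lambda\cap V_4$, where $g=\pm\tilde\gamma$ has order $1$ or $p$ on $\Lambda^\pm$. Their isometry classes depend only on $c$. So \eqref{S0} is a product of factors for $\Lambda^+$ and $\Lambda^-$. Each factor has the form \eqref{S1}, with $\iota$ omitted and $w(0)=1$. If $g=1$ on $\Lambda^\pm$, the factor is as in Lemma \ref{good}.

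Otherwise $X=\ker\Phi_p(g)$ is a hermitian lattice of rank one over $\Z_p[\zeta_p]$, and $g$ is trivial on $D(X)$. So $|D(X)|$ divides $\det(1-g\mid X)=p$. Hence $X=A_{p-1}(u)$, a scaled root lattice, with two choices of $u$ modulo squares. Each has weight $\frac12$. For $p=3$ we have $X\cong\la u,3u\ra$, and $\kappa_3=\chi_{-3}(u)$ if $X$ spans $V'$. Let $r$ be the rank of $Y$. If $r=3$, the two choices of $X$ give opposite signs $e$.

(a) Suppose $n=0$ or $v\notin\Lambda^\pm$. Then $Y$ is the complement of $X$ in a unimodular lattice, and $r\geq1$ by Lemma \ref{types}. If $r=1$, exactly one $X$ embeds, and $w=2$. If $r=2$, both embed, and $w=1$. If $r=3$, both embed, and $ew=4,-2$. The factor is $1$ in each case.

(b) Suppose $n\ge1$ and $v\in\Lambda^\pm$. A glued $C$ exists only for $n=1$ and for one of the two $X$. There are then two of them, both unimodular, so they contribute $1$. For $p=3$ the condition is $3u\equiv\nu\bmod9$, that is, $\chi_{-3}(u)=s_2$. The lattice $X\oplus\Z_pv$ has $\rho=2$, so it does not embed if $r\le1$. If $r=2$, then $c=(2,6)$ and $\Lambda^+=\la N'\ra$. It embeds exactly when $\la u,N'\ra\cong U^\eta$, that is, $\chi_{-3}(u)=-\eta s_1$, and then $w=2h_3(-12M)$. If $r=3$, it embeds for both $X$, and $w=8\cdot3^{n-1}$ by (w4).

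We conclude as follows. If $p\nmid M$, then $S_p=\psi_m(p^n,D_c)$, as for a good prime. If $p\mid M$, then
\[
S_p=h_3(-4M)\text{ for }(2,3),\qquad S_p=h_3(-12M)+\delta_{n1}\text{ for }(2,6),
\]
and $S_p=1$ for $(1,6)$, $(3,6)$, $(4,6)$, $(10)$.

For $S'_3$, note that for the type $(2,3)$ in case (a) we have $\la-3u\ra\cong V_1\cong\la3N'\ra$, so $\kappa_3=-s_1$. We get
\[
\begin{array}{l|l}
c&S'_3\\\hline
(1,3)&3\psi^*(3^n,-3)\\
(2,3)&-s_1S_3\text{ if }3\nmid N',\text{ and }s_2S_3\text{ otherwise}\\
(2,6)&s_2\delta_{n1}-\eta s_1h_3(-12M)\text{ if }3\mid M,\text{ and }0\text{ otherwise}\\
(3,6)&s_2\\
(1,6),(3,4),(4,6)&S_3 .
\end{array}
\]

\subsection{The type $(3,3)$ at $3$ and the type $(4,4)$ at $2$}
Here $\epsilon=1$. Let $A\ni v$ be the binary lattice fixed by $\tilde\gamma$, and let $B=A^\perp$. Since $(1-\gamma)B^\vee\subset B$, we have $pD(B)=0$ and $pq(B^\vee)\subset\Z_p$. The same then holds for $A$, whose discriminant class is that of $U^\eta$. So $A=U^\eta$ or $A=U^\eta(p)$. The first contributes $\psi_0(p^n,1)$, as in Lemma \ref{good}.

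In the second case $B\cong U^\eta\oplus U^\eta(p)$. The sum of $2/|\Aut(A,v)|$ over the classes of $v$ is $\psi_0(p^{n-1},1)$. There are $|O(D(A))|=2(p-\eta)$ ways to glue $A$ to $B$.

Let $\eta=1$. Then $B$ lies in exactly two unimodular lattices, and both are stable under $\gamma$. Conversely, the $\gamma$-stable sublattices of index $p$ in $B_0=M_2(\Z_p)$ are the $p+1$ that contain $(1-\gamma)B_0$. Each is the orthogonal complement modulo $p$ of a singular vector, so it is isometric to $U^+\oplus U^+(p)$. On its discriminant group, $\gamma$ preserves both isotropic lines and has $p$-power order, so it is trivial. Hence $\sum_B1/\vol\Aut(B,\gamma)=(p+1)/2$.

Let $\eta=-1$. Then $B$ is the maximal order of the division algebra, and $\gamma$ is trivial on $D(B)$. The stabilizer is all of $I(\Q_p)$, of volume $2/(p-1)$, and $e=-1$. In both cases,
\[
S_p=\psi_0(p^n,1)+\eta\,(p^2-1)\psi_0(p^{n-1},1).
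\]

In the rest of this section $p=2$.

\subsection{The type $(3,6)$}
Here $\epsilon=1$, and $B=\Lambda\cap(V_3\oplus V_6)$ is unimodular. It is a module over $\Z_2[\zeta_3]$ through $\gamma^4$, with the involution $\gamma^3$. The two eigenlattices of $\gamma^3$ are either both $U^-$ or both $U^-(2)$. In the first case $B$ is their sum and $\kappa_2=1$. In the second they are glued by one of three $\mathbb F_4$-linear maps, and $\kappa_2=-1$. So $S_2=4\psi_0(2^n,1)$ and $S'_2=-2\psi_0(2^n,1)$.

For all the other types, a part $\Lambda\cap V_3$ or $\Lambda\cap V_6$ splits off as $U^-$. It contributes the factor $1$, and $\kappa_2=1$ if it spans $V'$. We remove it, and so replace $\Lambda$ by $U^+\oplus U^{-\eta}$.

\subsection{The types $(2,2)$, $(2,3)$ and $(2,6)$}\label{binary}
We use \eqref{S1} with $\sigma=-1$. Then $C$ is a binary lattice containing $v$. Let $\Delta$ be as in Lemma \ref{types}, and let $D=M,3M,M$ respectively.

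If $M$ is even, then $g$ is a reflection of $\Lambda$, so $B=\la u\ra$. Since $\nu$ is even, $C$ is not glued. So $C=\la u,-\nu\ra$, which is odd, and $S_2=h_2(4\Delta)$.

If $M$ is odd, then $g=-1$ on $C$, and the condition is $2D(C)=0$. This says that $\disc C$ is $D'$ or $4D'$, where $D'=D\disc U^\eta$. Complete $v$ to a basis having exactly this discriminant, so that the form is $-\nu x^2+txy+t'y^2$. The second basis vector is unique up to sign and multiples of $v$. Hence the sum of $2/|\Aut(C,v)|$ counts the solutions $t\bmod2\nu$ of
\begin{equation}\label{cong}
t^2\equiv\disc C\bmod4\nu .
\end{equation}
If $D\equiv3\bmod4$, there is one solution for $n\le1$ and none for $n\geq2$, and $C$ is odd. So $S_2=h_2(4\Delta)\psi_0(2^n,D)$.

If $D\equiv1\bmod4$, put $\chi=\chi_D(2)$ and $\xi=\eta\chi$. The numbers of solutions, and the values of $w(Y)$ from Lemma \ref{witt} and (w3), are as follows. A zero value of $w$ means that $C$ does not embed.
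\[
\begin{array}{l|cccc|cc}
C&n=0&n=1&n=2&n\ge3&w\text{ for }(2,2)&w\text{ for }(2,3),(2,6)\\\hline
U^\xi&1&1+\xi&1+\xi&1+\xi&1&1\\
\text{odd}&1&0&1-\xi&1+\xi&8-2\chi&2+\chi\\
U^\xi(2)&0&1&1+\xi&1+\xi&(4-\chi)(2+\eta)&(2+\chi)(1-\eta)
\end{array}
\]
Summing, we get $S_2=\alpha$ for $(2,2)$, and $S_2=S'_2=\beta$ for the other two types. For those two types $S_2'=S_2$ in the earlier cases too.

\subsection{The type $(1,2)$}
We use \eqref{S2}. Here $g=-1$ on $B$, so the condition is $2D(B)=0$. A glued $C$ is obtained by adding $(x+v)/2$, where $x$ is a non-zero class in $2B^\vee/2B$ with $q(x)\equiv\nu\bmod4$.

\emph{Let $M$ be even.} Then $B$ is ternary, and it is one of
\[
U^+\oplus\la u\ra,\qquad\la u,u,-u\ra,\qquad\la u,u,u\ra ,
\]
with $u$ fixed in each case by the determinant. The signs $e$ are $1,1,-1$. The weights are $1,\frac32,\frac12$, since $w(B)=1,3,3$ and $[O(B):\tO(B)]=1,2,6$. The first lattice has no glued $C$. For the other two, $B\oplus\Z_2v$ does not embed, and the numbers of glued $C$ are $1,3$ if $n=1$ and $2,0$ if $n\ge2$. Every $C$ that occurs is odd with $\rho=2$, and $w(Y)=h_2(-4M)$. So $S_2/h_2(-4M)$ is $1$ for $n=1$ and $4$ for $n\ge2$, and $S'_2=4h_2(-4M)$.

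\emph{Let $M\equiv1\bmod4$.} Then $B=\la1,M\ra$ or $\la-1,-M\ra$. Each has weight $\frac12$, and the signs $e$ are opposite. For $C=B\oplus\Z_2v$ we have $w=3\cdot2^n$. If $n=0$, one of the two $B$ has two glued $C$, with $e=w=1$. If $n=1$, each $B$ has one, and $ew=3,-1$. If $n\ge2$ there is none. So $S_2=\psi_1(2^n,-M)$ and $S'_2=4\psi^*(2^n,-M)$.

\emph{Let $M\equiv3\bmod4$.} Put $\chi=\chi_{-M}(2)$ and $\xi=\eta\chi$. Then $B$ is $U^\chi$, $\la1,M\ra$ or $U^\chi(2)$. The weights are $1$, $2-\chi$, $1$. By \eqref{ekappa}, the signs $e$ are $\xi^n$, $\xi^n$, $\xi^n\chi$. The first lattice has no glued $C$.

For $B=\la1,M\ra$ there is one glued $C$ if $n\ne1$, and none if $n=1$. For $n\ge2$ we have $x=(1,1)$. The vectors $(1,0)$ and $(x+v)/2$ then span a unimodular plane, on which they have norms $1$ and $(1+M-\nu)/4$. Its sign is $-\chi$ for $n=2$ and $\chi$ for $n\ge3$.

For $B=U^\chi(2)$, the number of glued $C$ is $0$, $2-\chi$, $1+\chi$ for $n=0$, $n=1$, $n\ge2$. Each contains $U^+$, since $(x+v)/2$ pairs to a unit with a vector of $B$, whose norm is even. For $n\ge1$, the lattice $B\oplus\Z_2v$ embeds only if $\eta=1$.

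By (w1), (w2) and (w4), the sums $\sum_Cw(Y)$ are as follows, with the glued terms in brackets.
\[
\begin{array}{l|lll}
&U^\chi&\la1,M\ra&U^\chi(2)\\\hline
n=0&1&3+[1]&3\\
n=1&2+\xi&6&6(1+\eta)+[(2-\chi)(2+\eta)]\\
n=2&4+2\xi&12+[4-2\xi]&12(1+\eta)+[(1+\chi)(4+2\eta)]\\
n\ge3&2^{n-1}(2+\xi)&3\cdot2^n+[2^{n-1}(2+\xi)]&3\cdot2^n(1+\eta)+[2^{n-1}(1+\chi)(2+\eta)]
\end{array}
\]
The weighted sums, with and without the signs, are $S_2=\lambda$ and $S'_2=\lambda'$.

\subsection{Types containing $4$ or $8$}

\begin{lemma}\label{cox}
Let $d=4$ or $8$. Consider $\Z_2$-lattices $J$ with an isometry $g$ that has characteristic polynomial $(x+1)\Phi_d(x)$ and is trivial on $D(J)$. The $(-1)$-eigenlattice is of the form $\la2u'\ra$. For each $u'$ there are exactly two pairs $(J,g)$. They are of the form $U\oplus\la2u''\ra$, with $U$ unimodular, and each sign of $U$ occurs once. The automorphism group is $U(1)\times\{\pm1\}$. If $d=4$, then $\ker\Phi_4(g)=\la u,u\ra$, and the sign of $U$ is $-\chi_{-1}(uu')$.
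\end{lemma}

\begin{proof}
Let $F$ be the field $\Q_2(\zeta_d+\zeta_d^{-1})$, and put $\pi=1-\zeta_d$. Identify $X=\ker\Phi_d(g)$ with $\Z_2[\zeta_d]$. Then $q(x)=\Tr_{F/\Q_2}(zx\bar x)$, with $z$ in the inverse different of $F$. We have $|D(X)|\ge4$, with equality exactly when $z$ generates the inverse different. In that case $X^\vee=\pi^{-2}X$.

Let $f$ span the $(-1)$-eigenlattice. The index of $X\oplus\Z_2f$ in $J$ divides $\Phi_d(-1)=2$, while $|D(J)|\le\det(1-g)=4$. So the index is $2$, and $|D(X)|=4$ because $|D(X)|$ is a power of $4$. The lattice $J$ is obtained by adding $\pi^{-1}+f/2$. As $q(\pi^{-1})\equiv\frac12\bmod\Z_2$, this vector has integral norm exactly when $q(f)=2u'$.

Conversely, for such a $J$ the group $D(J)$ is cyclic of order $4$. It is generated by $y=\pi^{-2}+f/4$, and $(1-g)y=\pi^{-1}+f/2$ lies in $J$. There are two classes of $z$ modulo norms. They give different Hasse invariants \cite[\S2]{Mi}, hence different signs of $U$. For $d=4$, the plane $U$ is spanned by $1$ and $\pi^{-1}+f/2$, of norms $u$ and $(u+u')/2$. This gives its sign.
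\end{proof}

\emph{The types $(1,4)$, $(3,4)$, $(4,6)$, $(8)$.} Here $n=1$ and $\epsilon=-1$. In \eqref{S1} with $\sigma=1$, we have $C=J$ and $f=v$, and each $J$ is counted with the factor $\frac12$. For $(1,4)$ both embed, and $ew=3,-1$. So $S_2=1$ and $S'_2=2$. For the other types exactly one embeds, with $w=2$, so $S_2=1$. For $(3,4)$ and $(4,6)$, it is the one with sign $-\eta$. Then $S'_2=\chi_{-1}(u)=-\eta\chi_{-1}(N/2)$, which is $-s_3$ and $s_3$ respectively.

\emph{The type $(2,4)$ with $M$ odd.} Use \eqref{S1} with $\sigma=-1$. The binary lattice $A\ni v$ fixed by $\tilde\gamma$ satisfies $4D(A)=0$, and its discriminant has odd valuation. So $A=\la u_1,2u'\ra$. The lattice $X=\Lambda\cap V_4$ is an eigenlattice of the involution $g^2$, so $X=\la u,u\ra$. The action of $g$ on $D(X)$ is non-trivial, with fixed group of order $2$. Hence $A\oplus X$ has index $2$ in $C$.

There is only one class in $A/2A$ of norm $2$ modulo $4$. So $C=\la u_1\ra\oplus J$, and it is determined by $A$ and $X$. It is odd and embeds, with $w(Y)=1$. The two choices of $X$ have the factor $\frac12$ each and opposite $\kappa_2$. Counting the pairs $(A,v)$ as in \eqref{cong}, we get $S_2=\psi_0(2^n,2M)$ and $S'_2=0$.

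\emph{The type $(2,4)$ with $M$ even.} Use \eqref{S2}. Since $V_1\cong\la2N'\ra$, we have $B=J=U^\theta\oplus\la2u''\ra$ with $u'=N'$. Each sign $\theta$ has weight $\frac12$, and $\kappa_2=-\eta\theta s_3$. Write $C=U^\theta\oplus C'$. Then $C'$ contains $\la2u'',-\nu\ra$ with index $1$, $2$ or $4$, and must embed in $U^+\oplus U^{\eta\theta}$. Its discriminant class is $-2M\disc U^{\eta\theta}$. An index greater than $1$ requires $n=1$.
\begin{itemize}
\item For index $1$, the lattice embeds only if $\theta=\eta$, and $w=2h_2(-8M)$.
\item For index $2$, there is one $C'$ for each $\theta$. If $M\equiv2\bmod8$, it is odd, both embed, and $w=h_2(-2M)$. If $M\equiv6\bmod8$, it is not odd and embeds only if $\theta=\eta$, with $w=2h_2(-2M)$.
\item For index $4$, the lattice $C'$ is unimodular with a primitive vector of even norm, so $C'=U^+$. This occurs exactly when $M\equiv6\bmod8$ and $\theta=\eta\chi$, where $\chi=\chi_{-2M}(2)$. There are two such $C'$, and $w=1$.
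\end{itemize}
These give the three terms of $m_{2,4}$. When $M\equiv6\bmod8$, we have $h_2(-2M)+\chi=2$. So $S'_2=-s_3(h_2(-8M)+2)$ in that case, and $S'_2=-s_3h_2(-8M)$ otherwise.

\medskip
Every pair $(p,c)$ has now been treated. Inserting the values of $S_p$ and $S'_p$ in Proposition \ref{product}, we obtain the numbers $m_c$ and $m'_c$ of section \ref{main}. This proves Theorem \ref{compact} and Proposition \ref{lef}, and completes the proof of Theorem \ref{para}. \qed

\section{Bias of the dimensions of plus and minus}\label{bias}

Let $S^\pm_{k,j}(K(N))$ be the eigenspaces of $W_N$, and put
\[
f(N,k,j)=(-1)^k\bigl(\dim S^+_{k,j}(K(N))-\dim S^-_{k,j}(K(N))\bigr).
\]
Ibukiyama \cite[Theorem 7.1]{I} proved that $f(p,k,0)\ge0$ for all primes $p$ and all $k\ge3$. Dang \cite{Da} refined this to non-lifts of weight $3$ and prime level. For general level and weight we have the following.

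\begin{thm}
There is an absolute constant $C_0$ such that $f(N,k,j)>0$ for all $N\ge2$, $k\ge3$ and even $j\ge0$ with $(k-2)\sqrt N>C_0$.
\end{thm}

\begin{proof}
Take $M=N$ in Theorem \ref{para}. We have $\Theta_{2,2}=(-1)^{k-1}(k-2)(k+j-1)/2$ and $-96m_{2,2}\ge h(4N)$. The functional equation and the Euler product give $h(\Delta)\ge\Delta^{3/2}\zeta(4)/(\pi^2\zeta(2))=\Delta^{3/2}/15$ for $\Delta>0$.

The type $(1,1)$ does not occur. All other characters are $O(k+j)$, and their coefficients are $O(N^{2/3})$. We have $t_w(1)=O(w)$ and $\ell_w(r)=O(wr^2)$. For a divisor $x>1$ of $N$, we have $\vartheta(x)=0$, and $t_w(x)=O(x^{2/3})$ uniformly in $w$ by \cite{SZ}. Therefore
\[
f(N,k,j)\ge\frac{(k-2)(k+j-1)}{360}N^{3/2}-O\bigl((k+j)N\bigr).\qedhere
\]
\end{proof}

Some condition of this kind is needed for vector valued forms. If $j$ is a positive multiple of $24$, Theorem \ref{para} gives $f(2,3,j)=1-j/24$. We have not decided whether $f(N,k,0)\ge0$ for the finitely many remaining pairs with composite $N$.

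\section{Numerical Examples}\label{examples}

\subsection{Prime level}
For $N=p$, Theorem \ref{compact} reduces to \cite[Theorems 2.1 and 6.1]{I}. For instance, take $N=M=2$. The coefficients of the types $(2,2)$, $(1,2)$, $(2,6)$, $(2,4)$, $(1,4)$, $(3,4)$, $(8)$ are
\[
\tfrac1{48},\quad\tfrac1{16},\quad\tfrac16,\quad\tfrac5{16},\quad\tfrac1{48},\quad\tfrac16,\quad\tfrac14 .
\]
These are the values found in \cite{I} by counting elements. For $N=M=61$ and $(k,j)=(4,0)$, Theorem \ref{para} gives $\frac{35}2-\frac32=16$, as in the table there.

\subsection{The case $N=312$}
Let $N=2^3\cdot3\cdot13$ and $(k,j)=(3,0)$, so that every $\Theta_c$ is $1$. In the first row below, $\eta(13)=-1$ and $\eta(2)=\eta(3)=1$. The other rows concern the split case.
\[
\begin{array}{l|rrrrrrrr}
M&1&3&8&13&24&39&104&312\\\hline
\text{trace on }\fM_{3,0}(L)&58&8&0&2&2&0&4&46\\\hline
\sum_cm_c&46&-6&-9&0&-5&10&1&-51\\
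\text{trace on }S_3(K(312))&42&4&-4&2&-2&4&-4&-34\\
\text{trace on lifts}&23&9&-1&3&-3&1&-9&-23\\
\text{trace on non-lifts}&19&-5&-3&-1&1&3&5&-11
\end{array}
\]
The row for the lifts comes from elliptic modular forms, as in section \ref{spectral}. The eight eigenspaces for this genus were computed by the neighbour method in \cite[\S4]{ALRTV}. Our first row agrees with their total dimensions, once the constant function is added. Our last row agrees with their dimensions for forms of general type.

\subsection{A square level}
Let $N=16$ and $(k,j)=(10,0)$. For $M=1$ and $M=16$, the four sums in Theorem \ref{para} give
\[
25+\tfrac{21}2-\tfrac{55}4+\tfrac94=24\qquad\text{and}\qquad25-\tfrac32-\tfrac{17}4+\tfrac34=20 .
\]
So $\dim S^+_{10}(K(16))=22$ and $\dim S^-_{10}(K(16))=2$.

\end{document}
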